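\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ND}{\mathsf{ND}}
\newcommand{\inc}{\parallel}

\title{Strongly First-Order Dependencies:\\ No Normal Form and No Greatest Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dependency atoms that can be added to first-order logic with team semantics without increasing the expressive power of its sentences. Galliani conjectured that all such \emph{strongly first-order} atoms are definable from constancy and upwards closed atoms. We refute the conjecture and show that no other effective normal form can replace it: the set of sentences that define strongly first-order atoms is $\Pi^0_2$-hard. We also construct infinitely many strongly first-order atoms, no two of which are strongly first order together.
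\end{abstract}

\section{Introduction}

Team semantics goes back to Hodges \cite{hodges97} and is the basis of V\"a\"an\"anen's dependence logic \cite{vaananen07}. A formula is evaluated in a set of assignments, a \emph{team}, and so an atom can state a property of the whole relation formed by the values of its variables. Dependence atoms say that this relation is a function. Inclusion atoms \cite{galliani12} say that one of its projections is contained in another.

Much of the work in the area measures what a particular atom adds to a classical logic. Dependence atoms raise first-order logic to existential second-order logic \cite{vaananen07}, and inclusion atoms raise it to positive greatest fixed point logic \cite{gh13}. In modal logic, satisfiability rises from PSPACE \cite{ladner} to NEXPTIME with dependence atoms \cite{sevenster}. With inclusion atoms it rises to EXPTIME, under both lax and strict semantics, as shown by Hella, Kuusisto, Meier and Vollmer \cite{hkmv}. Since every isomorphism-closed class of relations gives rise to an atom \cite{kuusisto}, these case studies lead to a general question. Which atoms add anything at all?

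Galliani \cite{galliani15} made the question precise for first-order logic with lax semantics. A family $\cD$ of dependencies is \emph{strongly first order} if every sentence of $\FO(\cD)$ is equivalent to a first-order sentence. He proved that constancy and all upwards closed first-order dependencies together form such a family, and he conjectured that every strongly first-order dependency is definable from these \cite{gallianisafe}. Characterisations in line with the conjecture have since been obtained under additional hypotheses. They cover relativizable dependencies that are downwards closed \cite{galliani19}, are non-jumping \cite{gallianijump}, or have a strongly first-order complement \cite{gallianidoubly}. They also cover domain independent dependencies that are union closed \cite{gallianiunion} or are given by disjunctive embedded dependencies \cite{gallianided}. To our knowledge the general problem has remained open. So has the question whether two strongly first-order dependencies are always strongly first order together.

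In this paper we answer these questions in the negative. The conjecture already fails for the binary, domain independent atom ``the relation is not a dense linear order'' (Corollary~\ref{cor:conjecture}). It cannot be repaired by admitting further basic atoms, because there is no greatest strongly first-order family: we give infinitely many strongly first-order dependencies such that any two of them together go beyond first-order logic (Theorem~\ref{thm:union}). Nor can it be replaced by any other effective normal form. For every $k$ there is a dependency that stays within first-order logic when used $k$ times but not when used $k+1$ times (Theorem~\ref{thm:hierarchy}), and a variant of this construction shows that being strongly first order is a $\Pi^0_2$-hard property of the defining sentence (Theorem~\ref{thm:hard}). The dependencies in these last three theorems are not domain independent.

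We work with the standard labelling of subformulas by teams, which also underlies the upper bounds of \cite{hkmv} and the games of Gr\"adel \cite{graedel}. The idea of passing to a maximal, definable labelling is Galliani's \cite{galliani15}. The new step is to enlarge a labelling by finitely many automorphic copies of its own parts, so that it takes a prescribed shape in several trees at once. The automorphisms are found by arguments in the style of the Chang--Makkai theorem and Neumann's lemma (see \cite{hodges93}). The use of unavoidable tree shapes as colours is familiar from the Ramsey theory of trees.

Section~\ref{sec:prelim} fixes the notation and gives a criterion for a sentence to be first order. Section~\ref{sec:dense} refutes the conjecture. Section~\ref{sec:combs} introduces comb dependencies, with an upper bound on their expressive power in \ref{sec:upper} and a lower bound in \ref{sec:lower}. The three remaining theorems are derived in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} concludes.

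\section{Preliminaries}\label{sec:prelim}

A \emph{dependency} of arity $d$ is an isomorphism-closed class $D$ of pairs $(M,R)$ with $R\subseteq M^d$. It is \emph{first order} if it is the class of models of a first-order sentence, and \emph{domain independent} if membership of $(M,R)$ depends on $R$ alone. It is \emph{upwards closed} if $(M,R)\in D$ and $\emptyset\ne R\subseteq R'\subseteq M^d$ imply $(M,R')\in D$. The \emph{constancy} dependencies consist of the pairs with $|R|\le 1$.

For a family $\cD$ of dependencies, the formulas of $\FO(\cD)$ are given by
\[
\varphi ::= \lambda \mid D\bar x \mid (\varphi\wedge\varphi)\mid(\varphi\vee\varphi)\mid \exists x\,\varphi\mid\forall x\,\varphi ,
\]
where $\lambda$ is a first-order literal and $D\in\cD$. Let $\mA$ be a structure with domain $M$, let $T$ be a team, and write $T(\bar x)=\{s(\bar x)\mid s\in T\}$. We use \emph{lax semantics} throughout:
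\[
\begin{array}{lcl}
\mA,T\models\lambda &\Leftrightarrow& \text{every $s\in T$ satisfies $\lambda$,}\\
\mA,T\models D\bar x &\Leftrightarrow& (M,T(\bar x))\in D,\\
\mA,T\models\varphi\wedge\psi &\Leftrightarrow& \mA,T\models\varphi\text{ and }\mA,T\models\psi,\\
\mA,T\models\varphi\vee\psi &\Leftrightarrow& \mA,U\models\varphi\text{ and }\mA,U'\models\psi\text{ for some }U\cup U'=T,\\
\mA,T\models\exists x\,\varphi &\Leftrightarrow& \mA,\{s[a/x]\mid s\in T,\ a\in F(s)\}\models\varphi\\
&&\text{for some }F\colon T\to\mathcal P(M)\setminus\{\emptyset\},\\
\mA,T\models\forall x\,\varphi &\Leftrightarrow& \mA,\{s[a/x]\mid s\in T,\ a\in M\}\models\varphi .
\end{array}
\]
A sentence is true in $\mA$ if it holds in the team $\{\emptyset\}$. A formula without dependency atoms is \emph{flat}: it holds in $T$ exactly when every $s\in T$ satisfies it classically. Truth depends only on the values of the free variables \cite{galliani12}, so we may assume that no variable is bound twice or is both free and bound.

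The family $\cD$ is \emph{strongly first order} if every sentence of $\FO(\cD)$, in any vocabulary, is equivalent to a first-order sentence over all structures. A dependency $D$ is \emph{definable in} $\FO(\cD)$ if some formula of $\FO(\cD)$ over the empty vocabulary holds in the same teams as $D\bar x$.

\paragraph{Strategies.}
Fix $\mA$, $T$ and a formula $\varphi$, and let $D_1\bar x_1,\dots,D_k\bar x_k$ be the occurrences of dependency atoms in $\varphi$. The \emph{positions} form a forest of finite height whose roots are the pairs $(\varphi,s)$ with $s\in T$. The children of $(\psi_1\wedge\psi_2,s)$ and of $(\psi_1\vee\psi_2,s)$ are $(\psi_1,s)$ and $(\psi_2,s)$. The children of $(\exists x\,\psi,s)$ and of $(\forall x\,\psi,s)$ are the pairs $(\psi,s[a/x])$ with $a\in M$. Different occurrences of a subformula are kept apart.

A \emph{strategy} is a set $S$ of positions that contains all roots, is closed under parents, and meets the following conditions.
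\begin{itemize}
\item It contains all children of each of its $\wedge$- and $\forall$-positions.
\item It contains at least one child of each of its $\vee$- and $\exists$-positions.
\item If $(\lambda,s)\in S$ for a literal $\lambda$, then $s$ satisfies $\lambda$.
\end{itemize}
For any set $S$ of positions, let $R_j(S)=\{s(\bar x_j)\mid (D_j\bar x_j,s)\in S\}$. A strategy \emph{satisfies} the index $j$ if $(M,R_j(S))\in D_j$. It is a \emph{solution} if it satisfies all indices. Reading $\{s\mid(\psi,s)\in S\}$ as the team at $\psi$, we see that $\mA,T\models\varphi$ if and only if there is a solution.

Let $\bar B=B_1,\dots,B_k$ be relations of the appropriate arities. Write $\psi[\bar B]$ for the first-order formula obtained from a subformula $\psi$ by replacing each $D_j\bar x_j$ with $B_j\bar x_j$. Call $(\psi,s)$ \emph{true} if $s$ satisfies $\psi[\bar B]$. Let $L(\bar B)$ be the set of true positions all of whose ancestors are true.

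\begin{lemma}\label{lem:max}
If all roots are true, then $L(\bar B)$ is a strategy and $R_j(L(\bar B))\subseteq B_j$ for all $j$. If $S$ is a strategy with $R_j(S)\subseteq B_j$ for all $j$, then all roots are true and $S\subseteq L(\bar B)$.
\end{lemma}
\begin{proof}
The first claim restates the classical truth conditions. For the second, induction from the leaves shows that every position of $S$ is true.
\end{proof}

\paragraph{Envelopes.}
Now let $\varphi$ be a sentence whose dependencies are first order. From here on, a \emph{definable} set or relation is one that is first-order definable in $\mA$ with parameters.

An \emph{envelope} of a strategy $S$ is a set $L(\bar B)$, where each $B_j$ is definable and contains $R_j(S)$. By Lemma~\ref{lem:max}, an envelope is a definable strategy that contains $S$. Every strategy has an envelope, and any finitely many envelopes of $S$ contain a common one, obtained by intersecting the bounds. To \emph{restrict} an envelope by a definable relation $B\supseteq R_j(S)$ is to replace $B_j$ with $B_j\cap B$.

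\begin{definition}
Let $E$ be an envelope of $S$. The index $j$ is \emph{settled} in $(S,E)$ if every envelope of $S$ that is contained in $E$ satisfies $j$.
\end{definition}

A settled index stays settled if we enlarge $S$ within $E$, or replace $E$ by a smaller envelope. It also stays settled in every elementary extension of $(\mA,S)$, since being settled is expressed by one first-order statement about $(\mA,S)$ for each tuple of formulas that could define $\bar B$.

\begin{lemma}\label{lem:criterion}
Suppose that every model of $\varphi$ has an elementary extension with a pair $(S,E)$ in which all indices are settled. Then $\varphi$ is equivalent to a first-order sentence.
\end{lemma}
\begin{proof}
For a tuple $\bar\theta$ of first-order formulas, let $\chi_{\bar\theta}$ be the first-order sentence saying that, for some parameters, the relations $\bar B$ defined by $\bar\theta$ make $L(\bar B)$ a solution. Each $\chi_{\bar\theta}$ implies $\varphi$. If all indices are settled in $(S,E)$, then $E$ is a solution. Hence every model of $\varphi$ satisfies some $\chi_{\bar\theta}$. The statement ``$S$ is a solution'' is a first-order sentence with new relation symbols for $S$. By compactness it implies a finite disjunction of sentences $\chi_{\bar\theta}$, and this disjunction is equivalent to $\varphi$.
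\end{proof}

\section{A Counterexample to the Conjecture}\label{sec:dense}

The \emph{field} of a relation is the set of elements that occur in its tuples. Let $\ND$ be the binary dependency that contains $(M,R)$ unless $R$ is a nonempty, dense, strict linear order of its field. It is first order and domain independent, and it holds in the empty team.

\begin{theorem}\label{thm:nd}
The dependency $\ND$ is strongly first order.
\end{theorem}
\begin{proof}
Let $S$ be a solution for a sentence of $\FO(\ND)$. By Lemma~\ref{lem:criterion}, it suffices to find for each $j$ an envelope that settles $j$, since these envelopes contain a common one. Put $R=R_j(S)$.

If $R$ is empty, restrict any envelope by $\emptyset$. If $R$ is not irreflexive, any envelope will do. If $R$ contains $(a,b)$ and $(b,c)$ but not $(a,c)$, restrict by $M^2\setminus\{(a,c)\}$. If $R$ does not relate two distinct elements $a,b$ of its field, restrict by $M^2\setminus\{(a,b),(b,a)\}$. In each case $j$ becomes settled.

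In the remaining case $R$ is a strict linear order with two consecutive elements $a$ and $b$. If every envelope of $S$ satisfies $j$, we are done. Otherwise there is an envelope $E$ such that $R_j(E)$ is a strict linear order $<$ extending $R$. The set $Z=\{z\mid a<z<b\}$ is definable because $E$ is. It is disjoint from the field of $R$, because $R$ and $<$ agree on that field. Restrict $E$ by $(M\setminus Z)^2$. For every envelope $E'$ inside the result, $R_j(E')$ contains $(a,b)$, and there is no $z$ for which it contains both $(a,z)$ and $(z,b)$. Thus $E'$ satisfies $j$.
\end{proof}

\begin{theorem}\label{thm:undef}
The dependency $\ND$ is not definable in $\FO(\cD)$ for any family $\cD$ of constancy and upwards closed dependencies.
\end{theorem}
\begin{proof}
Suppose that $\varphi(x,y)$ defines $\ND$. We identify teams over $x,y$ with binary relations. Let $M=\mathbb Q$, and let $R$ be the usual order on $\mathbb Q\setminus(0,1)$. As $0$ and $1$ are consecutive, $R$ satisfies $\varphi$. Fix a solution $S$.

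Put $B_j=R_j(S)$ if the $j$th atom is a constancy atom or $R_j(S)$ is empty. Otherwise let $B_j$ be the full relation. Then $\varphi[\bar B]$ amounts to a formula of pure equality logic with a finite set $C$ of parameters. By Lemma~\ref{lem:max}, it is true of every pair in $R$.

Let $R'\supseteq R$ be the usual order on $\mathbb Q\setminus(C\cap(0,1))$. Every pair in $R'$ is the image of a pair in $R$ under a permutation of $\mathbb Q$ that fixes $C$ pointwise. Indeed, keep the coordinates that lie in $C$, move a first coordinate outside $C$ far to the left, and move a second coordinate outside $C$ far to the right. Hence $\varphi[\bar B]$ is true of every pair in $R'$.

It follows that $L(\bar B)$, formed for the team $R'$, is a strategy that contains $S$. For each $j$, either $R_j(L(\bar B))=R_j(S)$, or $D_j$ is upwards closed and $\emptyset\neq R_j(S)\subseteq R_j(L(\bar B))$. So $L(\bar B)$ is a solution, and $R'$ satisfies $\varphi$. This is a contradiction, as $R'$ is a dense linear order.
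\end{proof}

\begin{corollary}\label{cor:conjecture}
There is a binary, domain independent, strongly first-order dependency that is not definable from constancy and upwards closed dependencies.
\end{corollary}

\section{Expressive Power of Comb Dependencies}\label{sec:combs}

The existence of an unbounded chain in a tree is not first-order expressible. Hence an atom saying ``the marked nodes form a chain'' is not strongly first order. We weaken this atom by also accepting sets of marks that contain a certain pattern, a \emph{comb}. We shall see that an undefinable chain can always be enlarged to a set with a comb of any chosen length, whereas no set has combs of two different lengths.

A \emph{tree} is a partial order $\preceq$ in which the predecessors of each node form a chain and any two nodes have a meet $x\sqcap y$. We write $x\inc y$ if $x$ and $y$ are incomparable. The following facts are immediate.
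\begin{itemize}
\item[(T1)] If $x\inc y$, $x\preceq x'$ and $y\preceq y'$, then $x'\inc y'$ and $x'\sqcap y'=x\sqcap y$.
\item[(T2)] A node that is comparable with two incomparable nodes lies below both.
\item[(T3)] The downward closure of a chain is a chain.
\end{itemize}
A \emph{base} is a structure in a finite relational vocabulary that includes a tree order $\preceq$ of the whole domain, a binary relation $\varepsilon$ and a unary relation $O$. We put $[u]=\{c\mid c\mathrel\varepsilon u\}$. A number $\ell\in\mathbb N$ is \emph{admissible} for a base if every $\ell$-element subset of the domain is $[u]$ for some $u\in O$.

\begin{definition}
Let $X$ be a set of nodes of a base. A \emph{fork} of $X$ is a node $x\sqcap y$ with $x,y\in X$ and $x\inc y$. A \emph{comb} of $X$ is a pair $(p,u)$ of nodes with $u\in O$ such that
\begin{itemize}
\item[(C1)] $p$ is the meet of two incomparable forks of $X$;
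\item[(C2)] $X\subseteq Z(p,u)$, where $Z(p,u)$ is the set of nodes $x$ that are comparable with $p$ or satisfy $x\preceq c$ for some $c\in[u]$;
\item[(C3)] for every $c\in[u]$ there is $x\in X$ with $x\preceq c$ and $x\inc p$;
\item[(C4)] distinct elements of $[u]$ have distinct meets with $p$.
\end{itemize}
The \emph{length} of the comb is the cardinality of $[u]$.
\end{definition}

Thus the length counts the side branches that leave the path to $p$.

\begin{lemma}\label{lem:comb}
Let $(p,u)$ be a comb of $X$.
\begin{enumerate}
\item[(a)] If $X\subseteq X'\subseteq Z(p,u)$, then $(p,u)$ is a comb of $X'$.
\item[(b)] Every comb of $X$, in any base with the same tree, has the same length as $(p,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is clear. For (b), we first show that every fork $f=x\sqcap y$ of $X$ is comparable with $p$. Suppose $f\inc p$. By (T1) and (C2), there are $c,c'\in[u]$ with $x\preceq c$ and $y\preceq c'$, and $c\sqcap p=f\sqcap p=c'\sqcap p$. By (C4), $c=c'$. But then $x$ and $y$ are comparable, a contradiction.

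Let $(p',u')$ be another comb. Then $p'$ is the meet of two incomparable forks, and both are comparable with $p$. So $p\preceq p'$ by (T2), and $p=p'$ by symmetry. Finally, (C2)--(C4) and (T1) show that $c\mapsto c\sqcap p$ is a bijection from $[u]$ onto $\{x\sqcap p\mid x\in X,\ x\inc p\}$. The same holds for $[u']$.
\end{proof}

Next we encode a base and a set of marks in a single relation. Let the vocabulary be $P_1,\dots,P_r$, and let $w$ be its largest arity. For $\bar y=y_0,\dots,y_{2r+1}$ and $0\le i\le 2r$, let $t_i(\bar y)$ be the formula $y_0=\dots=y_i\wedge y_i\ne y_{i+1}$. These formulas are mutually exclusive and serve as tags. Put $a_0=1$, and let $a_{2h-1}=a_{2h}$ be the arity of $P_h$. For $R\subseteq M^{2r+2+w}$, define
\[
R[i]=\{(z_1,\dots,z_{a_i})\mid (\bar y,z_1,\dots,z_w)\in R\text{ and }t_i(\bar y)\}.
\]
We call $R$ \emph{consistent} if $R[2h-1]$ and $R[2h]$ are disjoint for all $h\in\{1,\dots,r\}$. We call it \emph{regular} if they are complements of each other for all $h$. A regular relation determines the structure $\mB_R$ on $M$ in which $P_h$ is $R[2h]$. The elements of $R[0]$ are the \emph{marks} of $R$. Note that if $R\subseteq R'$, where $R$ is regular and $R'$ is consistent, then $R'$ is regular and $\mB_{R'}=\mB_R$.

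\begin{definition}
Let $\alpha$ be a first-order sentence all of whose models are bases. The \emph{comb dependency} $D_\alpha$ contains $(M,R)$ if
\begin{itemize}
\item $R$ is not regular, or
\item $R$ is regular and $\mB_R\not\models\alpha$, or
\item $R$ is regular, $\mB_R\models\alpha$, and $R[0]$ is a chain or has a comb in $\mB_R$.
\end{itemize}
\end{definition}

The dependency $D_\alpha$ is first order and holds in the empty team. A defining sentence can be computed from $\alpha$.

\subsection{Upper bound for comb dependencies}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\varphi$ be a sentence whose occurrences of dependency atoms are $D_{\alpha_1}\bar x_1,\dots,D_{\alpha_k}\bar x_k$. Assume that for every $J\subseteq\{1,\dots,k\}$ and every choice of models $\mB_j\models\alpha_j$ for $j\in J$, some number is admissible for all these $\mB_j$. Then $\varphi$ is equivalent to a first-order sentence.
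\end{theorem}

Fix such a sentence $\varphi$. The \emph{$j$-marks} of a set $W$ of positions are the marks of $R_j(W)$. Let $E$ be an envelope of a strategy $S$. An index $j$ that is not settled in $(S,E)$ is \emph{pending} if
\begin{itemize}
\item $R_j(S)$ and $R_j(E)$ are regular,
\item their common structure $\mB_j$ is a model of $\alpha_j$, and
\item the $j$-marks of $S$ form a chain in $\mB_j$.
\end{itemize}
In this case $\mB_j$ is definable, since $E$ is. Moreover, every relation between $R_j(S)$ and $R_j(E)$ is regular and determines $\mB_j$. The pair $(S,E)$ is \emph{good} if every index is settled or pending.

We shall repeatedly use the following observation.
\begin{itemize}
\item[($*$)] Suppose that $R_j(S)$ and $R_j(E)$ are regular and determine a model of $\alpha_j$. If the $j$-marks of $S$ lie in a definable chain, or have a comb, then a restriction of $E$ settles $j$.
\end{itemize}
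To see this, restrict $E$ so that all $j$-marks lie in the definable chain, or in the definable set $Z(p,u)$. In the second case apply Lemma~\ref{lem:comb}(a).

\begin{lemma}\label{lem:start}
Every solution $S$ has an envelope $E$ such that $(S,E)$ is good.
\end{lemma}
\begin{proof}
Being settled or pending is preserved when the envelope shrinks, so we may treat each index $j$ separately. If $R_j(E)$ is inconsistent for every envelope $E$, then $j$ is settled. Otherwise fix an envelope $E$ with $R_j(E)$ consistent, and put $R=R_j(S)$.

If $R$ is not regular, then some tuple belongs to neither $R[2h-1]$ nor $R[2h]$, for some $h$. Restricting $E$ so that this remains so settles $j$. If $R$ is regular, then so is $R_j(E)$. Now $j$ is settled if $\mB_R\not\models\alpha_j$, and it can be settled by ($*$) if $R[0]$ has a comb. In the remaining case $R[0]$ is a chain, because $S$ satisfies $j$. Hence $j$ is settled or pending.
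\end{proof}

The next lemma supplies the automorphisms. Recall that a structure is \emph{strongly $\omega$-homogeneous} if any two finite tuples of the same type are related by an automorphism. Every structure $(\mA,S)$ has an $\omega$-saturated elementary extension whose reduct to the vocabulary of $\mA$ is strongly $\omega$-homogeneous \cite[Sections 10.1--10.2]{hodges93}.

\begin{lemma}\label{lem:move}
Let $(\mA,S)$ be $\omega$-saturated, let $\mA$ be strongly $\omega$-homogeneous, and let $A\subseteq M$ be finite. For each $j$ in a finite set $J$, let $\preceq_j$ be a tree that is definable in $\mA$ over $A$. Let $X_j$ be a chain of this tree that is definable in $(\mA,S)$ but is not contained in any chain definable in $\mA$. Then there are an automorphism $\sigma$ of $\mA$ fixing $A$ pointwise and nodes $x^j\in X_j$ such that $\sigma x^j\inc x^j$ in $\preceq_j$ for all $j\in J$.
\end{lemma}
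\begin{proof}
We begin with a single chain $X$. Suppose that every $x\in X$ is comparable with all its images under automorphisms fixing $A$. By homogeneity, $x$ is comparable with all realisations of its type over $A$. By saturation, this type contains a formula $\theta$ all of whose realisations are comparable with $x$. Then
\[
\theta(v)\wedge\forall v'\,\bigl(\theta(v')\to v\preceq v'\vee v'\preceq v\bigr)
\]
defines over $A$ a chain that contains $x$. So $X$ is covered by chains definable over $A$. As $(\mA,S)$ is $\omega$-saturated, finitely many of them suffice, and one of these meets $X$ in a cofinal subset. By (T3), its downward closure is a definable chain that contains $X$. This is a contradiction. (The chain $X$ is nonempty, since the empty chain is definable.)

We proceed by induction on $J$. Suppose that $\sigma$ and the nodes $x^i$ work for all $i\in J\setminus\{j\}$. By the first part there are $y\in X_j$ and an automorphism $\tau$ fixing $A$ and all $x^i$ such that $\tau y\inc y$. Then $\sigma y\inc\sigma\tau y$. The chain $X_j$ has no upper bound, because the predecessors of a node form a definable chain. By (T2), there are therefore $z\in X_j$ and $\sigma'\in\{\sigma,\sigma\tau\}$ with $z\inc\sigma' y$. Let $x^j$ be the larger of $y$ and $z$. Then $\sigma'x^j\inc x^j$ by (T1), and $\sigma'x^i=\sigma x^i$ for all $i\neq j$.
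\end{proof}

\begin{lemma}\label{lem:step}
If $(S,E)$ is a good pair with a pending index, then some elementary extension of $\mA$ has a good pair with fewer pending indices.
\end{lemma}
\begin{proof}
After passing to an elementary extension of $(\mA,S)$, we may assume that $(\mA,S)$ is $\omega$-saturated and $\mA$ is strongly $\omega$-homogeneous. Let $J$ be the set of pending indices. For $j\in J$, let $X_j$ be the chain of $j$-marks of $S$. By ($*$), we may assume that no $X_j$ lies in a definable chain. In particular, each $X_j$ is nonempty and has no greatest element. Fix a number $\ell$ that is admissible for all $\mB_j$ with $j\in J$.

\medskip\noindent\emph{Choice of a position.}
For $\rho\in S$, let $S_\rho$ consist of $\rho$ and its descendants in $S$. Call $\rho$ \emph{large for $j$} if the $j$-marks of $S_\rho$ are cofinal in $X_j$. Otherwise these marks are bounded by an element of $X_j$. The root is large for every $j\in J$. A leaf contributes at most one mark, so it is large for none. As the height is finite, there is a position $\pi\in S$ that is large for some index in $J$, while none of its children in $S$ is large for any index in $J$.

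Let $J_0\ne\emptyset$ be the set of indices in $J$ for which $\pi$ is large. For $j\in J\setminus J_0$, fix $d_j\in X_j$ that bounds the $j$-marks of $S_\pi$. Let $A_0$ be a finite set containing the parameters that define $E$, the values of the assignment in $\pi$, and the nodes $d_j$.

A \emph{twig} is a union of finitely many sets $S_\rho$, where each $\rho$ is a child of $\pi$ in $S$. For $j\in J$, the $j$-marks of a twig are bounded by an element of $X_j$. Conversely, given nodes $x^j\in X_j$ for $j\in J_0$, some twig has a $j$-mark above each $x^j$.

An automorphism $\sigma$ that fixes $A_0$ pointwise preserves $E$, $\pi$ and each $\mB_j$ with $j\in J$. So $\sigma S$ is a strategy inside $E$ that contains $\pi$. Consequently:
\begin{itemize}
\item[($**$)] Adding images of twigs under such automorphisms to $S$ gives a strategy inside $E$. For $j\in J\setminus J_0$ the new $j$-marks lie below or at $d_j$, so the $j$-marks still form a chain.
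\end{itemize}
This is the point at which lax semantics is essential, since we add further choices at positions where a choice has already been made.

\medskip\noindent\emph{Choice of the automorphisms.}
For $i=1,\dots,\ell+2$ in turn, apply Lemma~\ref{lem:move} to the chains $X_j$ with $j\in J_0$. Take as parameters $A_0$ and, if $i>1$, the nodes $x^j_{i-1}$. We obtain an automorphism $\sigma_i$ and nodes $x^j_i\in X_j$ with $\sigma_ix^j_i\inc x^j_i$. By (T1), this persists if the nodes are raised within $X_j$. So we may assume that each $x_i^j$ is a $j$-mark of one twig $W_i$. Let $c^j_i\in X_j$ bound the $j$-marks of $W_i$.

Write $\sigma=\sigma_{\ell+1}$, $\tau=\sigma_{\ell+2}$ and $W=W_{\ell+2}$, and put
\[
S'=S\cup\sigma_1W_1\cup\dots\cup\sigma_\ell W_\ell\cup\tau W\cup\sigma W\cup\sigma\tau W .
\]
By ($**$), $S'$ is a strategy with $S\subseteq S'\subseteq E$.

\medskip\noindent\emph{The comb.}
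Fix $j\in J_0$ and drop it from the notation. We show that the marks of $S'$ have a comb. Put $b_i=x_i\sqcap\sigma_ix_i$. For $i>1$, the nodes $x_{i-1}$ and $x_i$ are comparable, and $\sigma_i$ fixes $x_{i-1}$. If $x_i\preceq x_{i-1}$, then also $\sigma_ix_i\preceq x_{i-1}$, which contradicts $\sigma_ix_i\inc x_i$. Hence $x_{i-1}$ lies below both $x_i$ and $\sigma_ix_i$, and
\[
b_1\prec x_1\preceq b_2\prec x_2\preceq\dots\preceq b_{\ell+2}\prec x_{\ell+2}.
\]
Let $p=b_{\ell+1}$. For $i\le\ell$ we have $x_i\preceq p$ and $\sigma_ix_i\preceq\sigma_ic_i$. By (T1),
\begin{equation}\label{eq:side}
\sigma_ix_i\inc p\qquad\text{and}\qquad\sigma_ic_i\sqcap p=b_i .
\end{equation}
In particular, the nodes $\sigma_1c_1,\dots,\sigma_\ell c_\ell$ are distinct. As $\ell$ is admissible, there is $u\in O$ with $[u]=\{\sigma_1c_1,\dots,\sigma_\ell c_\ell\}$. Conditions (C3) and (C4) for $(p,u)$ follow from \eqref{eq:side}.

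For (C1), let $y=x_{\ell+2}$. The nodes $y$, $\tau y$, $\sigma y$ and $\sigma\tau y$ are marks of $S'$. They give the forks $b_{\ell+2}\succeq x_{\ell+1}$ and $\sigma b_{\ell+2}\succeq\sigma x_{\ell+1}$. By (T1), these forks are incomparable and have meet $p$.

For (C2), note that the marks of $S$, $\tau W$, $\sigma W$ and $\sigma\tau W$ lie in the chains $X$, $\tau X$, $\sigma X$ and $\sigma\tau X$. Since $\tau$ fixes $x_{\ell+1}$, each of these chains contains $x_{\ell+1}$ or $\sigma x_{\ell+1}$. Both nodes lie above $p$, so all these marks are comparable with $p$. Every other mark of $S'$ comes from some $\sigma_iW_i$ with $i\le\ell$ and is bounded by $\sigma_ic_i$.

\medskip
The set $E$ is an envelope of $S'$. By ($*$), it can be restricted to an envelope $E'$ of $S'$ that settles every $j\in J_0$. Indices that were settled remain settled. By ($**$), those in $J\setminus J_0$ are pending or settled. Thus $(S',E')$ is good and has fewer pending indices.
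\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\mA$ be a model of $\varphi$. Lemma~\ref{lem:start} gives a good pair. After at most $k$ applications of Lemma~\ref{lem:step}, we reach an elementary extension of $\mA$ with a pair in which all indices are settled. The claim follows from Lemma~\ref{lem:criterion}.
\end{proof}

\subsection{Lower bound for comb dependencies}\label{sec:lower}

Let $2^{\le\omega}$ be the tree of finite and infinite binary strings under the prefix order. Every chain in this tree has an upper bound.

\begin{theorem}\label{thm:lower}
Let $\mB_1\models\alpha_1,\dots,\mB_k\models\alpha_k$ be bases on the tree $2^{\le\omega}$. Assume that there is no cardinal $\mu$ such that every $\mB_j$ has an element $u\in O$ with $|[u]|=\mu$. Then some sentence with one occurrence of each of $D_{\alpha_1},\dots,D_{\alpha_k}$ is not equivalent to any first-order sentence.
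\end{theorem}
\begin{proof}
Let $\mA$ be the expansion of $(2^{\le\omega},\preceq)$ by the relations of all $\mB_j$, in disjoint vocabularies. If $P_1,\dots,P_r$ are the symbols of $\mB_j$, let $\kappa_j(x,\bar y,\bar z)$ be the formula
\[
\bigl(t_0(\bar y)\wedge z_1=x\bigr)\vee\bigvee_{h=1}^r\Bigl(\bigl(t_{2h-1}(\bar y)\wedge\neg P_h\bar z\bigr)\vee\bigl(t_{2h}(\bar y)\wedge P_h\bar z\bigr)\Bigr),
\]
where $P_h$ is applied to the appropriate initial part of $\bar z$. With $\neg\kappa_j$ in negation normal form, define
\[
\varphi:=\forall v\,\exists x\,\Bigl(\neg\, x\preceq v\ \wedge\ \bigwedge_{j=1}^k\forall\bar y\,\forall\bar z\,\bigl(\neg\kappa_j\vee(\kappa_j\wedge D_{\alpha_j}\bar y\bar z)\bigr)\Bigr).
\]
Evaluate $\varphi$ in $\mA$ or in an elementary substructure of $\mA$, and let $X$ be the set of values chosen for $x$. By flatness, the $j$th atom receives exactly the assignments that satisfy $\kappa_j$. Its relation is therefore regular, determines the $j$th base, and has $X$ as its set of marks.

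Suppose that $\varphi$ is true in $\mA$. Then $X$ has no upper bound, so it is not a chain. Hence $X$ has a comb in every $\mB_j$. By Lemma~\ref{lem:comb}(b), these combs have the same length, contrary to the assumption. So $\varphi$ is false in $\mA$.

Let $\mA_0$ be a countable elementary substructure of $\mA$. It contains the root and both immediate successors of each of its finite strings, so it contains all finite strings. Choose an infinite string $f$ outside $\mA_0$. The finite prefixes of $f$ form a chain with no upper bound in $\mA_0$. For each $v$, choose as $x$ a prefix of $f$ with $x\not\preceq v$. Then $X$ is a chain, and $\varphi$ is true in $\mA_0$. Thus $\varphi$ distinguishes two elementarily equivalent structures.
\end{proof}

\section{Complexity of Being Strongly First Order}\label{sec:main}

We now choose the sentences $\alpha$. Besides $\preceq$, $\varepsilon$ and $O$, the vocabulary contains a unary predicate $N$, the symbols of arithmetic on $N$, a function $\#$ with values in $N$, and constants $m,n\in N$. Functions and constants are represented by their graphs. Let $\beta$ be the conjunction of the following statements.
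\begin{enumerate}
\item The relation $\preceq$ is a tree.
\item The set $N$ is a model of Robinson's arithmetic $\mathsf Q$.
\item There is $u$ with $[u]=\emptyset$ and $\#u=0$.
\item For all $u$ and $x\notin[u]$ there is $u'$ with $[u']=[u]\cup\{x\}$ such that $\#u'$ is the successor of $\#u$.
\end{enumerate}
Write $\underline\ell$ for the numeral of $\ell\in\mathbb N$. In a model of $\beta$, every $\ell$-element set is $[u]$ for some $u$ with $\#u=\underline\ell$. We use two standard facts about $\mathsf Q$ \cite[Chapter I.1]{hp}. It proves every true $\Sigma_1$ sentence, and in its models $\underline\ell\le a$ holds for every $\ell\in\mathbb N$ and every nonstandard $a$.

For the lower bounds, fix a bijection $u\mapsto[u]$ from $2^{\le\omega}$ onto the set of its finite subsets. Fix a copy $N$ of the standard natural numbers inside $2^{\le\omega}$, and let $\#u$ be the size of $[u]$. Any interpretation of $O$, $m$ and $n$ completes this to a model of $\beta$, which we call a \emph{standard base}.

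\begin{theorem}\label{thm:union}
There are strongly first-order dependencies $C_0,C_1,C_2,\dots$ such that $\{C_\ell,C_{\ell'}\}$ is not strongly first order whenever $\ell\ne\ell'$.
\end{theorem}
\begin{proof}
Let $C_\ell=D_\alpha$ for $\alpha:=\beta\wedge\forall u\,(Ou\leftrightarrow\#u=\underline\ell)$. The number $\ell$ is admissible for every model of $\alpha$, so $C_\ell$ is strongly first order by Theorem~\ref{thm:upper}. In a standard base that satisfies $\alpha$, every $u\in O$ has $|[u]|=\ell$. Hence Theorem~\ref{thm:lower} applies to $C_\ell$ and $C_{\ell'}$.
\end{proof}

\begin{corollary}
There is no greatest strongly first-order family, and there are infinitely many maximal ones.
\end{corollary}
\begin{proof}
A sentence uses only finitely many dependencies. By Zorn's lemma, each $C_\ell$ therefore belongs to a maximal strongly first-order family. No such family contains two of them.
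\end{proof}

For the remaining two theorems, put
\[
\gamma:=\beta\wedge\forall u\,\bigl(Ou\leftrightarrow(\#u\le n\wedge\#u\ne m)\bigr).
\]
In a model of $\gamma$, all numbers $\ell$ with $\underline\ell\le n$ are admissible, with at most one exception. On the other hand, fix $k\in\mathbb N$ and consider the $k+1$ standard bases that satisfy $\gamma$ with $n=k$ and $m=0,\dots,k$. No size is permitted by all of them, so they meet the assumption of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:hierarchy}
For every $k\ge1$ there is a first-order dependency $D$ with the following two properties. Every sentence of $\FO(D)$ with at most $k$ occurrences of $D$ is equivalent to a first-order sentence. Some sentence with $k+1$ occurrences is not.
\end{theorem}
\begin{proof}
Let $D=D_\alpha$ for $\alpha:=\gamma\wedge n=\underline k$. For each model of $\alpha$, at most one of the numbers $0,\dots,k$ is not admissible. So any $k$ models have a common admissible number, and Theorem~\ref{thm:upper} gives the first property. The second follows from Theorem~\ref{thm:lower}, applied to the $k+1$ standard bases above.
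\end{proof}

\begin{theorem}\label{thm:hard}
For some fixed arity, the set of first-order sentences that define strongly first-order dependencies of that arity is $\Pi^0_2$-hard under computable many-one reductions.
\end{theorem}
\begin{proof}
Let $W_e$ be the $e$th recursively enumerable set. The set of all $e$ with $W_e=\mathbb N$ is $\Pi^0_2$-complete \cite{soare}. Let $\eta(x,y)$ be a $\Sigma_1$ formula that defines $y\in W_x$ in the natural numbers, relativised to $N$, and put
\[
\alpha_e:=\gamma\wedge\neg\eta(\underline e,n).
\]
A sentence defining $D_{\alpha_e}$ can be computed from $e$, and the arity does not depend on $e$. We claim that $D_{\alpha_e}$ is strongly first order if and only if $W_e=\mathbb N$.

Assume $W_e=\mathbb N$. Then $\mathsf Q$ proves $\eta(\underline e,\underline k)$ for every $k$, so $n$ is nonstandard in every model of $\alpha_e$. Hence every natural number, with at most one exception, is admissible for such a model. Any finitely many models thus have a common admissible number, and $D_{\alpha_e}$ is strongly first order by Theorem~\ref{thm:upper}.

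Assume then that $k\notin W_e$. The $k+1$ standard bases with $n=k$ and $m=0,\dots,k$ are models of $\alpha_e$. By Theorem~\ref{thm:lower}, $D_{\alpha_e}$ is not strongly first order.
\end{proof}

\begin{corollary}
There is no recursively enumerable set $\Phi$ of first-order sentences such that a first-order dependency is strongly first order exactly when it is defined by a member of $\Phi$.
\end{corollary}
\begin{proof}
Equivalence of first-order sentences is recursively enumerable. If $\Phi$ existed, the set in Theorem~\ref{thm:hard} would be recursively enumerable, but no $\Pi^0_2$-hard set is.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The dependencies that keep team semantics within first-order logic are not generated by constancy and upwards closed atoms, and they have no effective normal form of any kind. Moreover, being harmless is not a property of an atom in isolation. Two harmless atoms can together go beyond first-order logic, and whether a single atom does so can depend on how often it is used. The additional hypotheses in the earlier characterisations therefore cannot simply be dropped.

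Several questions remain open. Our counterexample to the conjecture is domain independent, but comb dependencies are not, and we do not know whether Theorems~\ref{thm:union}, \ref{thm:hierarchy} and \ref{thm:hard} hold for domain independent atoms. We have proved no upper bound to match Theorem~\ref{thm:hard}. All our separations use infinite structures, so it is open whether two atoms that are each first order over finite structures can fail to be so together. This is the version of the question closest to the complexity results for modal team logics. Finally, the proof of Lemma~\ref{lem:step} relies on lax semantics, and the corresponding classification for strict semantics is left for future work.

\end{document}
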